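# Compatible powers of Hamilton cycles: a linear degree surplus, sharp for squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the extra minimum degree needed in the Pósa–Seymour theorem when the graph carries a $\Delta$-bounded incompatibility system. For the $k$-th power of a Hamilton cycle, with $k\ge2$ and $1\ll\Delta\ll n$, the threshold is $\frac{k}{k+1}n+\Theta(k\Delta)$, and our two bounds on the second term differ by a factor less than $3$. For squares they agree, and the threshold is $\frac23n+(\frac43+o(1))\Delta$.

## 1. Introduction

An *incompatibility system* on a graph is a set of pairs of adjacent edges, called *incompatible*. It is *$\Delta$-bounded* if, for every vertex $v$, each edge at $v$ is incompatible with at most $\Delta$ other edges at $v$. A subgraph is *compatible* if it contains no incompatible pair.

Let $C_n^k$ be the $k$-th power of an $n$-cycle. Let $\delta_k(n,\Delta)$ be the least integer $d$ such that every $n$-vertex graph of minimum degree at least $d$ contains a compatible $C_n^k$ for every $\Delta$-bounded system.

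**Previous results.** Komlós, Sárközy and Szemerédi [9] proved that $\delta_k(n,0)\le\lceil kn/(k+1)\rceil$ for large $n$.

For $k=1$ and large $n$, Krivelevich, Lee and Sudakov [11] showed that minimum degree $n/2$ still suffices when $\Delta\le10^{-16}n$. Behague, Di Braccio, Granet and Lo [2] showed that $(1/2+\varepsilon)n$ suffices when $\Delta\le n/8$.

For $k\ge2$, the best upper bound we know of is due to Cheng, Hu and Yang [4]: for every $\gamma>0$ there is $\mu>0$ such that, for large $n$, minimum degree $(\frac k{k+1}+\gamma)n$ suffices when $\Delta\le\mu n$. Their $\mu$ depends on $\gamma$ through the regularity lemma, and it is noted in [2] that this bound is likely far from the truth. A construction in [4, 7] shows that a surplus of $\Delta/2$ over $kn/(k+1)$ is necessary. Optimising its parameters gives $\Delta-O(1)$.

**New results.** Throughout, $k\ge2$, $r=k+1$ and
$$c_k=k-\frac2{k+1}=\frac{(k-1)(k+2)}{k+1}.$$

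**Theorem 1.** *For every $k\ge2$ and $\varepsilon>0$ there is $\mu_0>0$ with the following property. If $1\le\Delta\le\mu_0n$ and $G$ is an $n$-vertex graph with*
$$\delta(G)\ge\frac{k}{k+1}n+(c_k+\varepsilon)\Delta+2,$$
*then $G$ contains a compatible $C_n^k$ for every $\Delta$-bounded incompatibility system.*

**Theorem 2.** *For integers $k\ge2$ and $1\le\Delta\le n/(k+1)^3$,*
$$\delta_k(n,\Delta)\ge\frac{k}{k+1}n+\frac{\max\{4,k+1\}}3\,\Delta-2.$$

These theorems have three consequences.

* Since $c_2=4/3$, we have $\delta_2(n,\Delta)=\frac23n+(\frac43+o(1))\Delta$ as $\Delta\to\infty$ and $\Delta/n\to0$.
* For small $\gamma$, the theorem of [4] holds with $\mu=\gamma/k$ and fails for $\mu>3\gamma/(k+1)$. For $k=2$, the supremum of the admissible $\mu$ is $(\frac34+o(1))\gamma$ as $\gamma\to0$.
* We have $\delta_k(n,\Delta)\le\frac k{k+1}n+O_k(\Delta)$ for all $n$ and $\Delta\ge1$, with no $o(n)$ term. (The case $\Delta>\mu_0n$ is trivial.) In particular, bounded $\Delta$ requires only a bounded surplus.

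Our $\mu_0$ is not explicit, and we do not determine the best coefficient of $\Delta$ for $k\ge3$.

**Method.** As in [9], we separate the extremal and non-extremal parts of the graph. We correct the sizes of the parts using short compatible paths, which is where $c_k$ arises. We then distribute the remaining vertices at random into blocks of bounded size, an idea used for spread embeddings in [8]. The local lemma for permutations [6, 13], applied to coloured embeddings in [3], removes all conflicts within and between neighbouring blocks.

**Conventions and tools.** A vertex counts as its own non-neighbour, and $N(S)$ is the common neighbourhood of $S$. A *$p$-walk* is a vertex sequence in which terms at distance at most $p$ are adjacent. It is a *$p$-path* if its terms are distinct. Besides the Chernoff and bounded differences inequalities, we use the following standard results.

* **Regularity** [10]. Given $\eta,d>0$, every large $h$-vertex graph has a partition into at most $\eta h$ exceptional vertices and between $1/\eta$ and $M(\eta)$ equal clusters with this property. After deleting at most $(d+\eta)h$ edges at each vertex, the clusters are independent, and every pair of clusters is either empty or $\eta$-regular of density at least $d$. The latter pairs form the *reduced graph*.
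* **Embedding** [10]. Let $F$ have bounded order, maximum degree at most $b$, and a homomorphism to the reduced graph. Give each vertex of $F$ a target set comprising at least a fraction $c$ of its cluster. If $\eta\ll c,d,1/b$ and $h$ is large, then $F$ embeds with every vertex in its target set.
* **Supersaturation** [5]. A graph with at most $h$ vertices and $\Omega(h^q)$ copies of $K_q$ has $\Omega(h^\ell)$ copies of every fixed $q$-colourable graph on $\ell$ vertices.
* **Lopsided local lemma** [6]. In a finite family of events, give each event $E$ a subfamily $\Gamma(E)\ni E$. Suppose that conditioning on the failure of any set of events outside $\Gamma(E)$ does not increase $\Pr(E)$. If $\sum_{F\in\Gamma(E)}\Pr(F)\le1/4$ for all $E$, then with positive probability no event occurs.

## 2. Proof of Theorem 2

If $f\le a/2$, there are $f$ edge-disjoint matchings on $a$ vertices whose union is bipartite with minimum degree at least $f-1$. To get them, take perfect matchings of $K_{\lceil a/2\rceil,\lceil a/2\rceil}$ and delete a vertex if $a$ is odd.

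**A space barrier.** Let $|A|=\lfloor n/r\rfloor+1$, and split the other vertices as equally as possible into independent sets $U_j$, $j\in\mathbb Z_r$. Add all edges between distinct parts. Inside $A$, place $f=\lfloor r\Delta/3\rfloor$ matchings as above. Since $f\le n/r^2$, the minimum degree is at least $kn/r+f-2$.

For each edge $uw$ of the $j$-th matching and each $v\in U_{3j}\cup U_{3j+1}\cup U_{3j+2}$, make $vu$ and $vw$ incompatible. Each part is used by at most $\lceil3f/r\rceil\le\Delta$ matchings, so the system is $\Delta$-bounded.

A compatible clique containing an edge of $A$ has at most $2+(r-3)<r$ vertices. But $|A|>n/r$, so in any spanning $C_n^k$ two vertices of $A$ lie in a common $K_r$. Hence $\delta_k(n,\Delta)\ge kn/r+f-1\ge kn/r+r\Delta/3-2$.

**A connectivity barrier for $k=2$.** Partition the vertices into $A,B_1,B_2$ with $|B_1|=|B_2|=b=\lceil(n-\Delta)/3\rceil$. Make $B_1$ and $B_2$ cliques, both complete to $A$. Join $B_1$ to $B_2$ by a $\Delta$-regular graph of *crossing* edges. Inside $A$, place $2\Delta$ matchings as above, and group them into graphs $H_1,H_2$ of $\Delta$ matchings each. The minimum degree is at least
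$$\min\{2b+2\Delta-1,\ n-b-1+\Delta\}\ge\tfrac23n+\tfrac43\Delta-\tfrac53.$$

Make the following pairs incompatible:

* $vx,vy$, where $v\in A$ and $xy$ is a crossing edge;
* any two adjacent crossing edges;
* $xu,xw$, where $x\in B_t$ and $uw\in H_t$, for $t=1,2$.

This system is $\Delta$-bounded. No compatible triangle contains a crossing edge or lies inside $A$, so each meets exactly one of $B_1,B_2$. Two compatible triangles sharing an edge meet the same $B_t$. This is clear if the edge meets $B_1\cup B_2$, and otherwise follows from the third rule.

The consecutive triangles of a compatible squared cycle therefore all avoid the same one of $B_1,B_2$. So the cycle is not spanning, and $\delta_2(n,\Delta)\ge\frac23n+\frac43\Delta-\frac23$. ∎

## 3. Non-extremal graphs

This section involves no incompatibilities. Fix $q\ge2$ and put $p=q-1$. An $h$-vertex graph is *$(q,\alpha,\xi)$-good* if:

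* **(G1)** every vertex has at most $(1/q+\xi)h$ non-neighbours;
* **(G2)** every set of at least $(1/q-\alpha)h$ vertices spans at least $\alpha h^2$ edges;
* **(G3)** if $q=2$, at least $\alpha h^2$ edges cross every partition into two sets of size at least $(1/2-\alpha)h$.

When $\xi\ll\alpha,1/q$ and $h$ is large, such a graph has the following property.

**(P)** Every set $U$ of at least $(1-1/q-\xi)h$ vertices contains at least $\zeta h^\ell$ $p$-paths on $\ell$ vertices, where $\zeta=\zeta(q,\alpha,\ell)>0$.

Indeed, choose a $(q-2)$-clique in $U$ greedily. It has at least $(1/q-p\xi)h$ common neighbours in $U$, and these span at least $\alpha h^2$ edges. Thus $U$ contains $\Omega(h^q)$ copies of $K_q$, and supersaturation applies.

**Lemma 3.** *Let $1/h\ll\xi\ll\alpha,1/q$. In a $(q,\alpha,\xi)$-good graph $H$ on $h$ vertices, any two disjoint ordered $p$-cliques $K,K'$ are the beginning and end of a spanning $p$-path.*

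This is a version of the non-extremal case of the Pósa–Seymour theorem (compare [9, 12]). We prove it in the form we need, starting with a lemma for reduced graphs. A result similar to part (b) appears in [1].

**Lemma 4.** *Let $0<\sigma\le1/(4q^2)$. Let $R$ be an $h$-vertex graph in which every vertex has at most $D=(1+\sigma)h/q$ non-neighbours and every set of at least $(1/q-2q\sigma)h$ vertices spans an edge. If $q=2$, assume that $R$ is connected. Then:*

*(a) any two ordered $p$-cliques are joined by a $p$-walk;*

*(b) the $q$-cliques have nonnegative weights that sum to $1$ at each vertex.*

*Proof.* (a) We may assume $p\ge2$. Any $p$ vertices have at least $h-pD=D-\sigma h$ common neighbours, so every $p$-clique lies in a $(p+2)$-clique.

In a $(p+2)$-clique, a $p$-walk can proceed in rounds of $p+1$ distinct vertices, each round replacing one entry of the previous round by the unused vertex. These replacements generate all arrangements. Hence all orderings of a given $p$-clique are mutually reachable.

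Call two $p$-cliques *equivalent* if their orderings are mutually reachable. Walking periodically around $(p+1)$-cliques shows that all $p$-subsets of a clique are equivalent.

First consider $p$-cliques $S+x$ and $S+y$. They are equivalent if $x,y$ lie in the same component of $R[N(S)]$. Otherwise, let $X$ be the component of $x$ and let $Y=N(S)\setminus X$. Then $D-\sigma h\le|X|,|Y|\le D$. So each vertex of $X$ has at most $\sigma h$ non-neighbours outside $Y$, and vice versa.

Greedily choose $p$-cliques $K_X\subseteq X$ and $K_Y\subseteq Y$. Their union has at least $h-2D-2p\sigma h$ common neighbours. Among these we find a $p$-clique $T$: choose $p-2$ vertices greedily, and then an edge among the at least $(1/q-2q\sigma)h$ remaining candidates. The cliques $S\cup K_X$, $K_X\cup T$, $T\cup K_Y$ and $K_Y\cup S$ give the required equivalence, since we may choose $K_X\ni x$ and $K_Y\ni y$.

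For general $K,K'$, use downward induction on $j=|S|$, where $S=K\cap K'$. If $j\le p-2$, pick $x\in K\setminus S$ and $y\in K'\setminus S$. Greedily choose a $(p-j-1)$-clique $T\subseteq N(S+x+y)$. Consecutive terms of $K,\ S\cup T+x,\ S\cup T+y,\ K'$ share more than $j$ vertices, so they are equivalent.

(b) By linear programming duality, it suffices to consider nonnegative vertex weights under which every $q$-clique has weight at least $1$, and show that their average is at least $1/q$.

For $0\le x<1$, let $f(x)$ be the $(\lfloor xh\rfloor+1)$-th smallest weight. Put $a_0=f(0)$, and for $1\le j\le p$ put $a_j=f(j/q+\sigma)$ and $b_j=f(j/q-\sigma)$. Any $j\le p$ vertices have a common neighbour of weight at most $a_j$. A greedy choice of a clique therefore gives $\Sigma:=\sum_{j=0}^pa_j\ge1$.

Any $j-1$ vertices have at least $(1/q-2\sigma)h$ common neighbours of weight at most $b_j$, and these span an edge. Using this edge in place of two greedy steps gives $\Sigma-a_{j-1}-a_j+2b_j\ge1$. Since $f$ is nondecreasing,
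$$\int_0^1f\ \ge\ \frac\Sigma q+\sigma\sum_{j=1}^p(2b_j-a_{j-1}-a_j)\ \ge\ \frac\Sigma q-\sigma p(\Sigma-1)\ \ge\ \frac1q.\qquad∎$$

*Proof of Lemma 3.* We use the absorbing method [14]. Take $\xi\ll\sigma\ll\alpha,1/q$. If we delete at most $2\xi h$ vertices and apply regularity with $\eta\ll d=\xi$, then by (G1)–(G3) the reduced graph satisfies the hypotheses of Lemma 4.

*Connecting.* We claim that, for some $L=L(\xi,q)$, any two disjoint ordered $p$-cliques are joined by a $p$-path with at most $L$ inner vertices, avoiding any given set of at most $\xi h$ vertices.

Delete that set and the two cliques, and apply regularity. The first clique $(x_1,\dots,x_p)$ has at least $(h/2q)^p$ extensions by $p$ further vertices. Only $O(\xi h^p)$ of them use an exceptional vertex or a deleted edge. Hence, for some ordered clique $(C_1,\dots,C_p)$ of clusters, extensions form at least a fraction $\frac12(2q)^{-p}$ of $C_1\times\dots\times C_p$. At least this fraction of $C_j$ is then adjacent to all of $x_j,\dots,x_p$.

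Treat the second clique in the same way, backwards. By Lemma 4(a), the two cliques of clusters are joined by a $p$-walk of bounded length, which we may take to have at least $2p$ terms. Embed a $p$-path along it, using the neighbourhoods just found as target sets for its first and last $p$ vertices. This proves the claim.

Now take $1/h\ll1/T\ll\theta\ll\lambda\ll1/L,\xi$.

*Absorbers.* An *absorber* for $v$ is a $p$-path on $2p$ vertices in $N(v)$. The vertex $v$ can be inserted in its middle. By (P), each vertex has at least $\zeta h^{2p}$ absorbers.

Select each $2p$-tuple independently with probability $\lambda h^{1-2p}$. The expected number of intersecting pairs is $O(\lambda^2h)$. Discard intersecting tuples, tuples meeting $K\cup K'$, and tuples that are not $p$-paths. By the Chernoff and Markov inequalities, we can obtain at most $2\lambda h$ disjoint $p$-paths that include at least $\zeta\lambda h/3$ absorbers for every vertex. Connect them into one $p$-path $Q$ that begins with $K$, avoids $K'$, and has at most $\xi h/3$ vertices.

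*Reservoir.* For each pair of disjoint ordered $p$-cliques, fix $\lfloor\xi h/2L\rfloor$ connections with disjoint interiors outside $Q\cup K'$. Sample the vertices outside $Q\cup K'$ with probability $\theta$. By Chernoff's inequality, there is a set $S$ of at most $2\theta h$ such vertices that contains at least $\theta^L\xi h/5L$ of these interiors for every pair.

*Covering.* Apply regularity to $H-Q-K'-S$ with $\eta\ll\theta$. Let $c$ be the cluster size, and take the weights from Lemma 4(b). Around each clique of weight $w$, successively embed $\lfloor(1-\theta/2)wc/T\rfloor$ disjoint $p$-paths on $qT$ vertices. This is possible because every cluster always has at least $\theta c/2$ unused vertices. At most $\theta h$ vertices remain uncovered.

Join $Q$, these at most $h/T$ paths, and $K'$ through $S$. Finally, insert the at most $3\theta h$ leftover vertices into distinct absorbers. ∎

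Next we show that goodness passes to suitable samples. Let $X_v$ be the set of non-neighbours of $v$ in $H$. For $T\subseteq V(H)$, consider the three quantities
$$\frac{|T\cap X_v|}{|T|},\qquad\frac{e(T\cap X_v)}{|T|^2},\qquad\frac{e(T\cap X_v,\,T\setminus X_v)}{|T|^2}.$$
Say that $T$ *represents* $v$ if each is within $\xi$ of its value for $T=V(H)$.

**Lemma 5.** *Let $\xi\le\alpha'=\alpha/(100q)$. If $H$ is $(q,\alpha,\xi)$-good and $T$ represents each of its vertices, then $H[T]$ is $(q,\alpha',2\xi)$-good.*

*Proof.* (G1) is immediate. Suppose that $U\subseteq T$ violates (G2), or that the partition $(U,T\setminus U)$ violates (G3). By averaging, some $v\in T$ has at most $4q\alpha'|T|$ neighbours in $U$. Since $|T\cap X_v|\le(1/q+2\xi)|T|$, the sets $U$ and $T\cap X_v$ differ in at most $(8q+3)\alpha'|T|\le\alpha|T|/10$ vertices.

As $T$ represents $v$, we get $|X_v|\ge(1/q-\alpha)h$. Moreover, the number of edges inside $X_v$, or respectively leaving $X_v$, is at most $(\alpha'+\alpha/10+\xi)h^2<\alpha h^2$. This contradicts (G2) or (G3) for $H$. ∎

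## 4. The structure of a counterexample

Suppose that Theorem 1 fails for some $k$ and $\varepsilon$. Then there is a sequence of counterexamples $G$ with $1\le\Delta=o(n)$. We pass to subsequences freely and assume that $n$ is large. All asymptotic estimates are uniform over vertices.

Fix $0<\beta<1/(20r^2)$ so small that $\Delta'=\Delta/(1-4r\beta)$ satisfies $c_k\Delta'\le(c_k+\varepsilon)\Delta$. Then the number of non-neighbours of each vertex is at most
$$D:=n/r-c_k\Delta'-2.\tag{1}$$

**Lemma 6.** *Along a subsequence, all but $o(n)$ vertices are covered by disjoint sets, called cores, of one of the following types. In each case $s+q=r$.*

* **(I)** $A_1,\dots,A_r$. *Here $q=0$, and we put $B=\emptyset$.*
* **(II)** $A_1,\dots,A_s,B$. *Here $q\ge2$, and $G[B]$ is $(q,\alpha,o(1))$-good for a fixed $\alpha>0$.*
* **(III)** $A_1,\dots,A_s,B_1,B_2$. *Here $q=2$, and we put $B=B_1\cup B_2$.*

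*The cores $A_i$ and $B_t$, called small, have size $n/r+o(n)$. Call every pair of distinct cores other than $\{B_1,B_2\}$ full, and also call $(B_1,B_1)$ and $(B_2,B_2)$ full. If $(P,Q)$ is full, then every vertex of $P$ has $o(n)$ non-neighbours in $Q$.*

*Proof.* Choose $0\le s\le r-1$ maximal such that, along a subsequence, there are disjoint sets $A_1,\dots,A_s$ of size $n/r+o(n)$, each spanning $o(n^2)$ edges. By (1), only $o(n^2)$ non-edges leave each $A_i$. Let $B$ be the set of remaining vertices. If $s=r-1$, rename $B$ as $A_r$ to get (I).

Otherwise, maximality implies that $G[B]$ satisfies (G2) for some fixed $\alpha>0$, and (1) gives (G1). This gives (II) unless $q=2$ and (G3) fails infinitely often for every fixed $\alpha$. In that case, along a subsequence, $B$ splits into sets $B_1,B_2$ of size $n/r+o(n)$ with $e(B_1,B_2)=o(n^2)$. By (1), all but $o(n^2)$ of the non-edges meeting $B$ run between $B_1$ and $B_2$. This gives (III).

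Every full pair now has $o(n^2)$ non-edges. By Markov's inequality, deleting $o(n)$ vertices gives the last assertion. Goodness survives with $\alpha$ halved. ∎

For a small core $P$, let $M(P)$ be the set of all vertices of $G$ with fewer than $\beta n$ neighbours in $P$. By (1),
$$\text{each vertex of }M(P)\text{ has at most }\beta n+o(n)\text{ non-neighbours outside }P.\tag{2}$$
In particular, the sets $M(P)$ are pairwise disjoint. Call a vertex *flexible* if it lies in no $M(A_i)$.

For distinct $u,w$, let $I(u,w)$ be the set of vertices $v$ such that $vu$ and $vw$ are incompatible edges. For every vertex $u$ and every set $P$, boundedness gives
$$\sum_w|I(u,w)\cap P|\le\Delta|P|.\tag{3}$$

Call $uw$ *heavy* if $|I(u,w)|>\sqrt{\Delta n}$; a similar notion is used in [11]. By (3), each vertex lies in $o(n)$ heavy pairs. Call a vertex set *clean* if it contains no heavy pair and induces a compatible graph. Since each edge is incompatible with at most $2\Delta$ others, we have the following.

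**(C)** Let $S$ be a set of bounded size. For all but $o(n)$ vertices $v$, adding $v$ to $S$ creates no heavy pair, and creates no incompatible pair except possibly pairs $vu,vw$ with $uw$ heavy. In particular, if $S$ is clean, then so is $S+v$.

A *word* is a sequence of cores, which we call its letters. A pair $uw$ *spares* a word $X$ if both of the following hold:

* $|P\setminus I(u,w)|\ge3\beta n$ for each small core $P$ in $X$;
* in case (II), $|B\setminus I(u,w)|\ge(\ell-1)n/r+3\beta n$, where $B$ occurs $\ell$ times in $X$.

**Lemma 7.** *Let $X$ be a word in which, in case (II), $B$ occurs $q-1$ or $q$ times. For each $u$, there are at most $|X|\Delta'$ vertices $w$ such that $uw$ does not spare $X$.*

*Proof.* Failure at a small core $P$ means that $|I(u,w)\cap P|>n/r-3\beta n-o(n)$. By (3), this happens for at most $\Delta'$ vertices $w$. In the same way, failure at $B$ happens for at most $q\Delta'$ vertices if $\ell=q$, and for at most $q\Delta'/2\le(q-1)\Delta'$ vertices if $\ell=q-1$. ∎

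## 5. Short compatible paths

The *standard period* is the word $\rho=A_1\cdots A_sB^q$ in cases (I) and (II). In case (III) there are two standard periods, $\rho_t=A_1\cdots A_sB_tB_t$ for $t=1,2$, and we put $\rho=\rho_1$. A *period* is a rearrangement of a standard period.

We now list eight *moves*. Each is a word leading from one period to another, in which at most two positions hold prescribed vertices, called *pins*.

In the first two moves, $\pi$ is a standard period and the move leads from $\pi$ to $\pi$. We require $v\notin M(P)$ for every small core $P$ that occurs within distance $k$ of the pin $v$.

1. **Insertion:** $\pi\,v\,\pi$.
2. **Replacement:** $\pi\pi\pi$, with one letter of the middle period replaced by $v$.

For the next three, fix $i\le s$ and let $y_1\cdots y_k$ be $\rho$ with $A_i$ deleted. Put
$$\pi_a=y_1\cdots y_a\,A_i\,y_{a+1}\cdots y_k\quad(0\le a\le k),\qquad X_a=y_{a+1}\cdots y_k\,y_1\cdots y_{a-1}\quad(1\le a\le k).$$
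Thus $\rho=\pi_{i-1}$. In a swap or a skip, $uw$ must be an edge inside $M(A_i)$ that spares $X_a$.

3. **Wrap**, from $\pi_0$ to $\pi_k$: the word $\pi_0A_i\pi_k$, with no pins.
4. **Swap**, from $\pi_a$ to $\pi_{a-1}$: the word $\pi_a\pi_{a-1}$, with its two letters $A_i$ replaced by $u,w$.
5. **Skip**, from $\pi_{a-1}$ to $\pi_a$: the word $\pi_{a-1}\;y_1\cdots y_{a-1}\,u\,w\,y_{a+1}\cdots y_k\;\pi_a$.

The last three, called *bridges*, occur only in case (III) and lead from $\rho_1$ to $\rho_2$. By symmetry, the same pins also give a bridge from $\rho_2$ to $\rho_1$.

6. **Vertex bridge:** $\rho_1\,v\,\rho_2$, where $v$ lies in no $M(P)$.
7. **Doubling bridge:** $\rho_1\rho_2$, with the letter $A_i$ of $\rho_2$ replaced by two consecutive pins $u,w$. Here $uw$ is an edge inside $M(A_i)$ that spares the word formed by the $k$ other cores.
8. **Crossing bridge:** $\rho_1\rho_2$, with the last $B_1$ replaced by $u\in M(B_2)$ and the first $B_2$ replaced by $w\in M(B_1)$. Here $uw$ is an edge that spares $A_1\cdots A_s$.

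Given a move from $\pi$ to $\pi'$, pad it with $\pi\pi$ in front and $\pi'\pi'$ behind. A *piece* for the move is a compatible $k$-path obtained by filling each unpinned position with a vertex of the indicated core, in such a way that the unpinned vertices form a clean set.

**Lemma 8.** *Every move has a piece whose unpinned vertices avoid any given set of $o(n)$ vertices.*

*Proof.* Regard the $q$ letters $B$ or $B_t$ of a period as distinct symbols. In every padded move, equal unpinned symbols are at distance at least $r$, and so are unpinned letters $B_1$ and $B_2$. Hence two unpinned positions at distance at most $k$ carry a full pair, unless both carry $B$ in case (II). In case (II), any $r$ consecutive positions carry at most $q$ letters $B$.

Place the pins first. At each later step, we exclude the vertices that are forbidden, already used, exceptional in (C), or missing a required edge in a full pair. There are $o(n)$ of these.

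*One pin $v$.* In case (II), first fill the $\ell$ positions carrying $B$, in order, with a $(q-1)$-path in $N(v)\cap B$. By (1) and (P), there are $\Omega(n^\ell)$ choices. By (C), all but $o(n^\ell)$ of them form a clean set with $v$ and avoid the forbidden vertices. In all cases, fill the positions carrying small cores greedily. Each has at least $\beta n-o(n)$ candidates.

*Two pins $u,w$.* The positions within distance $k$ of a pin read
$$X_a\,y_a\,u\,X_a\,w\,y_a\,X_a\quad\text{in a swap},\qquad y_a\,X_a\,u\,w\,X_a\,y_a\quad\text{in a skip}.$$
These descriptions, and the definitions of the two edge bridges, give two facts.

* Each pin lies in some $M(P)$, and no unpinned position within distance $k$ of it carries $P$. By (2), adjacency to the pins therefore excludes at most $2\beta n+o(n)$ candidates for any position.
* The positions within distance $k$ of both pins form an interval $J$ containing the pins, and its letters all belong to the spared word. In a swap $J$ reads $uX_aw$, and in a skip it reads $X_auwX_a$.

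Fill $J$ from left to right, avoiding $I(u,w)$. Suppose, in case (II), that $B$ occurs $\ell$ times in $X_a$. Then a new vertex of $B$ must be adjacent to at most $\ell-1$ earlier vertices of $B$, which excludes at most $(\ell-1)n/r$ candidates. By the definition of sparing, every position of $J$ has at least $\beta n-o(n)$ candidates.

Now extend the filled interval outwards, one position at a time. In case (II), a new vertex of $B$ must be adjacent to at most $q-1$ earlier vertices of $B$. So every position has at least $n/r-2\beta n-o(n)$ candidates.

By (C), the only possible heavy pair is $uw$, and the only possible incompatible pairs are $vu,vw$ with $v$ outside $J$. Such a pair is not contained in the $k$-path. Hence we have a piece.

*No pins.* Use the outward extension alone. ∎

The next lemma is the source of the constant $c_k$.

**Lemma 9.** *In case (III), there are two bridges with disjoint sets of pins.*

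*Proof.* Otherwise, some set $Z$ of at most two vertices contains a pin of every bridge. No vertex bridge avoids $Z$, so the $r$ sets $M(P)\setminus Z$ cover $V(G)\setminus Z$. They are all nonempty, because fullness forces $A_i\setminus Z\subseteq M(A_i)$ and $B_t\setminus Z\subseteq M(B_{3-t})$.

No doubling bridge avoids $Z$. By Lemma 7, a vertex of $M(A_i)\setminus Z$ therefore has at most $k\Delta'$ neighbours in that set. So $|M(A_i)\setminus Z|\le D+k\Delta'$.

No crossing bridge avoids $Z$. Hence a vertex of $M(B_{3-t})\setminus Z$ has at most $(k-1)\Delta'$ neighbours in $M(B_t)\setminus Z$. So $|M(B_t)\setminus Z|\le D+(k-1)\Delta'$.

Summing, and using $s=k-1$, we get
$$n-2\le rD+\big((k-1)k+2(k-1)\big)\Delta'=rD+rc_k\Delta'=n-2r,$$
a contradiction. ∎

## 6. Balancing the cores

**Lemma 10.** *There is a nonempty cyclic sequence of $o(n)$ disjoint pieces with the following properties.*

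*(a) Each piece ends with the period with which the next begins.*

*(b) The pieces cover every vertex outside the cores.*

*(c) For some $\nu'$, they leave exactly $\nu'$ vertices uncovered in each $A_i$, and $q\nu'$ in $B$.*

*(d) In case (III), they leave an even number of vertices in each $B_t$, and each $\rho_t$ ends some piece.*

*Proof.* In case (III), fix two bridges from Lemma 9 and put $\chi=1$. Let $Z_0$ consist of the pin of each chosen vertex bridge and one pin of each chosen doubling bridge, so $|Z_0|\le2$. In the other cases, put $\chi=0$ and $Z_0=\emptyset$.

Partition $V(G)\setminus Z_0$ into the *classes* $V_i=(A_i\cup M(A_i))\setminus Z_0$, for $1\le i\le s$, and the remainder $V_0$. All vertices of $V_0$ are flexible. The pins of a crossing bridge lie in $V_0$. We say that the letter $A_i$ has class $i$, and that the letters $B,B_1,B_2$ have class $0$.

Put $\nu=\lceil n/r\rceil-2$, so that $n-r\nu\ge r+1$. Define
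$$d_i=|V_i|-\nu\quad(1\le i\le s),\qquad d_0=|V_0|-q\nu-\chi.$$
These numbers are all $o(n)$, and
$$\sum_{i=0}^sd_i=n-r\nu-|Z_0|-\chi\ge\max\{s,1\}.\tag{4}$$

*Tokens and vacancies.* From each class with $d_i>0$, remove flexible vertices other than bridge pins, one at a time, updating $V_i$ and $d_i$. Stop when $d_i=0$ or no such vertex remains. Call the removed vertices *jokers*. Now $d_0\le0$, and $d_i>0$ implies $V_i\subseteq M(A_i)$. In case (I), $V_0$ is empty and $d_0=0$.

Regard each joker as a *token*. Give each class with $d_i>0$ a further $d_i$ tokens, and give each class with $d_j<0$ exactly $|d_j|$ *vacancies*. By (4), we can assign distinct tokens to all the vacancies while leaving at least one token unassigned in every class with $d_i>0$.

*The moves.* For $i\ge1$, an *$i$-tour* is the sequence of $k$ swaps and one wrap
$$\rho=\pi_{i-1}\to\dots\to\pi_0\to\pi_k\to\dots\to\pi_{i-1}=\rho.$$
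Use the tokens as follows.

* An unassigned joker is the pin of an insertion.
* A joker assigned to a vacancy of class $j$ replaces a letter of class $j$.
* An unassigned token of class $i$ gives an $i$-tour.
* For a token of class $i$ assigned to a vacancy of class $j$, choose $a$ such that $y_a$ has class $j$. In some $i$-tour, directly after a swap $\pi_a\to\pi_{a-1}$, add a skip $\pi_{a-1}\to\pi_a$ and another swap $\pi_a\to\pi_{a-1}$.

For a class with $d_i>0$, this requires at most $kd_i$ disjoint edges inside $V_i$, each sparing a prescribed word of length $k-1$. By (1),
$$\delta(G[V_i])\ge\nu+d_i-D\ge d_i+c_k\Delta'\ge d_i+(k-1)\Delta'.$$
By Lemma 7, each prescribed word is spared by at least $d_i\nu/2$ edges of $G[V_i]$.

On the other hand, $G[V_i]$ has maximum degree at most $2\beta n$, because $V_i\subseteq M(A_i)$. At most $2kd_i+2\le2rd_i$ of its vertices are pins at any time during this selection, and they meet at most $4r\beta nd_i<d_i\nu/2$ edges. So the edges can be chosen greedily.

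Finally, for each vertex outside the cores that is not yet a pin, add a move in which it replaces a letter of its own class.

All these insertions and replacements are allowed, because the sets $M(P)$ are disjoint. In case (III) we use, for the pin $v$, a period $\rho_t$ with $v\notin M(B_t)$.

There are $o(n)$ moves, and by (4) there is at least one. In cases (I) and (II), arrange the tours and the other moves in any cyclic order. In case (III), list those based at $\rho_1$, then a bridge to $\rho_2$, then those based at $\rho_2$, and then the other bridge back. Lemma 8 gives disjoint pieces satisfying (a) and (b).

*Counting.* Ignore jokers and $Z_0$. Each piece then uses, for some integer $c$, exactly $c$ vertices of each $V_i$ with $i\ge1$ and $qc$ vertices of $V_0$, subject to two corrections:

* a wrap or skip for $i$ uses one more vertex of $V_i$;
* a skip or replacement serving a vacancy of class $j$ uses one fewer vertex of $V_j$.

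The corrections for each class $i$ sum to $d_i$. So for some $\nu'$, exactly $\nu'$ vertices remain in each $A_i$, and $q\nu'+\chi$ remain in $B$. This finishes cases (I) and (II).

In case (III), exactly one $B_t$ has an odd number of uncovered vertices. Use one of them as the pin of one more insertion based at $\rho_t$. This gives (c) and (d). ∎

## 7. Completing the cycle

In case (II), put $\alpha'=\alpha/(100q)$ and fix $\xi\ll\alpha'$. In all cases, fix a sufficiently large constant $m$.

Take the pieces from Lemma 10. Between each two consecutive pieces, insert a *gap* consisting of at least $m$ copies of their common period. Choose the lengths of the gaps so that each core occurs in them exactly as often as it has uncovered vertices. This is possible by (c) and (d), because there are only $o(n)$ gaps.

Split each gap into *blocks* of between $m$ and $2m$ periods. The *ends* of a piece are its first $2r$ and its last $2r$ positions. A *window* is the union of two adjacent blocks, or of a block and an adjacent end. Each gap position lies in two windows, and each window has at most $4mr$ gap positions. Any $2k+1$ consecutive positions lie within one piece or within one window.

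Independently for each core, choose a uniformly random bijection from its gap positions to its uncovered vertices. Let $\phi$ be the resulting assignment. A window is *fine* if:

* **(F1)** its vertices form a clean set;
* **(F2)** any two of its vertices from a full pair of cores are adjacent, unless both lie in an end;
* **(F3)** in case (II), the $B$-vertices of each of its blocks represent, in $G[B]$, every $B$-vertex of the window.

**Claim.** *With positive probability, all windows are fine.*

*Proof.* A window has bounded size, and every core has all but $o(n)$ of its vertices uncovered. Up to total variation distance $o(1)$, the random entries of a window are therefore independent and uniform in their cores.

Ends are clean and consist of core vertices. By (C) and Lemma 6, conditions (F1) and (F2) thus fail with probability $o(1)$. Changing one entry of a block changes each of the three quantities defining representation by $O(1/m)$. By the bounded differences inequality and a union bound, (F3) fails with probability at most $O(m)e^{-\Omega(\xi^2m)}+o(1)$.

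So each window fails to be fine with probability at most $m^{-2}$. For a window made of two blocks, the same argument gives the same bound conditional on any prescribed value of one entry.

For every window and every assignment to its gap positions that makes it not fine, take the *bad event* that $\phi$ extends this assignment. Let $\Gamma(E)$ consist of the bad events that share a position or an assigned vertex with $E$.

We check the negative dependence condition, as in [6, 13]. Let $\mathcal A$ be the event that a given set of bad events outside $\Gamma(E)$ all fail. Let $E'$ be any other assignment to the positions of $E$. Choose a core-preserving permutation $\tau$ of the vertices that carries $E$ to $E'$ and fixes all vertices used by neither.

Suppose that $\phi\in E\cap\mathcal A$ and that $\tau\phi$ satisfies some $F\notin\Gamma(E)$. Then $F$ uses no vertex of $E$. It also uses no vertex of $E'$, since its positions are disjoint from those of $E'$. So $\phi$ satisfies $F$ too. Hence $\tau$ injects $E\cap\mathcal A$ into $E'\cap\mathcal A$, and summing over $E'$ gives $\Pr(E\mid\mathcal A)\le\Pr(E)$.

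The bad events involving a given position have total probability at most $2m^{-2}$. Those involving a given vertex $v$ have total probability
$$\sum_x\Pr(\phi(x)=v)\sum_{W\ni x}\Pr\big(W\text{ is not fine}\mid\phi(x)=v\big),$$
where $x$ ranges over the gap positions of the core of $v$. Windows made of two blocks contribute at most $2m^{-2}$. There are $o(n)$ other windows, and each contains $v$ with probability $O(1/n)$, so they contribute $o(1)$. Therefore
$$\sum_{F\in\Gamma(E)}\Pr(F)\le4mr\,(2m^{-2}+3m^{-2})\le\tfrac14,$$
and the local lemma applies. ∎

Fix an assignment in which all windows are fine. Each gap, together with its two adjacent ends, spells a periodic word. By (F2), any two vertices at cyclic distance at most $k$ are now adjacent, except possibly two vertices of $B$ in case (II). We repair these pairs by permuting the $B$-vertices within blocks. This does not change the vertex set of any window.

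Consider a gap in case (II), and let $T_1,\dots,T_b$ be the sets of $B$-vertices of its blocks. By (F3) and Lemma 5, each $G[T_a]$ is $(q,\alpha',2\xi)$-good.

Let $K_1$ be the last $q-1$ $B$-vertices of the preceding piece, and let $K_{b+1}$ be the first $q-1$ $B$-vertices of the following piece. Both are ordered cliques. For $2\le a\le b$, choose any ordered $(q-1)$-clique $K_a\subseteq T_a$.

By (F3), and because $m$ is large, $G[T_a\cup K_a\cup K_{a+1}]$ is $(q,\alpha'/2,3\xi)$-good. Lemma 3 gives a spanning $(q-1)$-path in this graph from $K_a$ to $K_{a+1}$. Order each $T_a$ along its path.

These paths overlap in the cliques $K_a$, so together they form one $(q-1)$-path from $K_1$ to $K_{b+1}$. In the periodic word, two letters $B$ at distance at most $k$ are at most $q-1$ apart in the subsequence of letters $B$. So all the remaining required edges are present.

We have obtained a spanning $C_n^k$. Any two adjacent edges of it lie within $2k+1$ consecutive positions. They therefore lie in a piece, which is compatible, or in a window, which is clean. So this $C_n^k$ is compatible, contradicting the choice of $G$. This proves Theorem 1. ∎
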